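\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathbb B}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tu}{\tilde u}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}

\title{\textbf{Global Lipschitz stability for piecewise constant anisotropic conductivities in EIT on arbitrary polyhedral decompositions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider piecewise constant anisotropic conductivities on a polyhedral domain in $\R^n$, $n\ge2$, with measurements on an arbitrary open part of the boundary. We prove that the local Neumann-to-Dirichlet map determines the conductivity with global Lipschitz stability in $L^1$, up to a uniformly bi-Lipschitz piecewise affine change of variables. No condition is imposed on the corners, the angles or the jumps, and the decomposition may be unknown. On a known decomposition we also estimate the conductivity itself, with the optimal dependence on its jumps, and we show that uniqueness always implies Lipschitz stability. In particular, the almost sure local stability of de Hoop, Furuya, Lin, Nakamura and Vashisth becomes deterministic and global.
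\end{abstract}

\noindent\textbf{Key words}: EIT; anisotropy; domain decomposition; Lipschitz stability; partial data

\noindent\textbf{Mathematics Subject Classification}: 35R30, 35J25

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected polyhedral Lipschitz domain, and let $\Sigma\ne\emptyset$ be relatively open in $\partial\Omega$. A conductivity $\gamma$ is a bounded, uniformly positive definite, real symmetric matrix function. For $f$ in the space $L^2_\diamond(\Sigma)$ of mean-zero currents, extended by zero, let $u^f\in H^1(\Omega)$ solve
\[
\nabla\cdot\gamma\nabla u^f=0\ \text{ in }\Omega,\qquad \nu\cdot\gamma\nabla u^f=f\ \text{ on }\partial\Omega,\qquad \int_\Sigma u^f=0 .
\]
Electrical impedance tomography (EIT) seeks $\gamma$ from the local Neumann-to-Dirichlet map $\Lambda_\gamma f=u^f|_\Sigma$. We measure the data in the operator norm on $L^2_\diamond(\Sigma)$. Our estimates therefore also hold with the larger $H^{-1/2}\to H^{1/2}$ norm.

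As Tartar observed (see \cite{KV}), a bi-Lipschitz map $\Phi$ of $\overline\Omega$ onto itself that fixes $\Sigma$ gives $\Lambda_{\Phi^*\gamma}=\Lambda_\gamma$, where
\[
\Phi^*\gamma=|\det D\Phi|\,D\Phi^{-1}(\gamma\circ\Phi)D\Phi^{-T}.
\]
Uniqueness up to such changes of variables is known in the plane for full data \cite{ALP} and for analytic metrics \cite{LU}. For smooth metrics see the recent preprints \cite{OAI,CFKU}.

For piecewise constant conductivities on a known decomposition, Lipschitz stability holds in the isotropic case \cite{AV}, and uniqueness holds in the anisotropic case if the interfaces are curved \cite{AdHG}. Flat interfaces were treated by de Hoop, Furuya, Lin, Nakamura and Vashisth \cite{dH}, for planar decompositions into parallelograms or trapezoids. They proved local Lipschitz stability near a background given on a second, incommensurable decomposition, for almost every mesh size and choice of angles. For parallelograms they also prescribed the principal axes of the unknown.

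For $n\ge3$, C\^arstea \cite{C2} proved uniqueness and H\"older stability when each cell can be reached through enough flat faces. The work closest to ours is that of Garde \cite{G}, also for $n\ge3$. He proves Lipschitz stability when each cell, which need only be Lipschitz, has three accessible tangent planes. For triangulations and \emph{full} data he shows that equal data force a piecewise affine change of variables. In that setting he proves two stability results: an estimate of the distance to the conductivities having the data of $I$, and Lipschitz stability on compact subsets of an open set of full measure. These results leave open the stability of an arbitrary pair of conductivities on an arbitrary decomposition, which is our subject.

\subsection{Stability up to a change of variables}

A \emph{decomposition} $\PP$ is a grouping of the simplices of a triangulation of $\overline\Omega$ into \emph{cells} with connected interiors. Let $V_\PP$ be the space of symmetric matrix functions that are constant on each cell, and let $V^+_\PP$ be its positive definite cone. For a fixed $\lambda>1$ put
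\[
\KK_\PP=\{\gamma\in V_\PP:\lambda^{-1}I\le\gamma\le\lambda I\}.
\]
A \emph{gauge} is a homeomorphism of $\overline\Omega$ that is affine on the simplices of some triangulation and fixes $\Sigma$ pointwise. Gauges preserve orientation.

\begin{theorem}\label{T1}
\textup{(a)} For every $\PP$ there is $C=C(\Omega,\Sigma,\PP,\lambda)$ with the following property. For all $\gamma,\tg\in\KK_\PP$ there is a $C$-bi-Lipschitz gauge $\Phi$ such that
\begin{equation}\label{main}
\|\gamma-\Phi^*\tg\|_{L^1(\Omega)}\le C\|\Lambda_\gamma-\Lambda_{\tg}\|.
\end{equation}
\textup{(b)} Let $\gamma\in\KK_\TT$ and $\tg\in\KK_{\tilde\TT}$, where $\TT,\tilde\TT$ are any two triangulations whose simplices contain balls of radius $r$. Then \eqref{main} holds with $C=C(\Omega,\Sigma,r,\lambda)$ and a piecewise affine $C$-bi-Lipschitz homeomorphism $\Phi$ of $\overline\Omega$ that fixes an $(n-1)$-dimensional ball of radius $1/C$ in $\Sigma$.
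\end{theorem}

\subsection{Stability of the conductivity itself}

For a facet $F$ with unit normal $\nu$ and a positive definite matrix $\sigma$, define the quadratic form
\[
q_F(\sigma)(\xi)=(\sigma\nu\cdot\nu)(\sigma\xi\cdot\xi)-(\sigma\nu\cdot\xi)^2,\qquad \xi\perp\nu,
\]
which is also used in \cite{C2,G}. For $n=2$ it equals $|\xi|^2\det\sigma$. Let $\kappa(\gamma)$ be the minimum of $1$ and the norms of the jumps of $q_F(\gamma)$ across the facets that separate different cells. It is positive outside a proper algebraic subset of $V_\PP$.

\begin{theorem}\label{T2}
For every $\PP$ there is $C=C(\Omega,\Sigma,\PP,\lambda)$ such that
\begin{equation}\label{kappa}
\kappa(\gamma)\,\|\gamma-\tg\|_\infty\le C\|\Lambda_\gamma-\Lambda_{\tg}\|\qquad\text{for all }\gamma,\tg\in\KK_\PP .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
\textup{(a)} For every $\gamma_0\in V_\PP^+$ there is $C$ such that, for all $\gamma\in\KK_\PP$,
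\[
\inf\{\|\gamma-\sigma\|_\infty:\sigma\in V^+_\PP,\ \Lambda_\sigma=\Lambda_{\gamma_0}\}\le C\|\Lambda_\gamma-\Lambda_{\gamma_0}\|.
\]
\textup{(b)} If $\gamma\mapsto\Lambda_\gamma$ is injective on an open subset of $V^+_\PP$, then its Fr\'echet derivative is injective there, and its inverse is Lipschitz on the image of each compact subset.
\end{theorem}

\begin{corollary}\label{cor}
The estimate $\|\gamma-\tg\|_\infty\le C\|\Lambda_\gamma-\Lambda_{\tg}\|$ holds for all $\gamma,\tg\in\KK_\PP$ in the following cases.

\textup{(a)} The cells can be numbered so that each $P_j$ coincides near some point with a convex wedge whose two nonparallel sides lie in $\overline\Sigma\cup\overline{P_1}\cup\dots\cup\overline{P_{j-1}}$. This includes every parallelogram decomposition of \cite{dH}, ordered row by row.

\textup{(b)} $\PP$ is a trapezoid decomposition of \cite{dH} with $\theta\ne\pi/2$, the set $\overline\Sigma$ contains the bottom edge of each column, and no two cells of neighbouring columns have their bases at the same height. The last condition excludes only countably many mesh sizes.
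\end{corollary}

No background, smallness or knowledge of the principal axes is needed. Theorems \ref{T2} and \ref{T3}(a) extend Theorems 1.4 and 1.5(a),(b) of \cite{G} to local data, to $n=2$ and to arbitrary decompositions. They also give the dependence on the jumps and allow an arbitrary $\gamma_0$.

\subsection{Sharpness and strategy}

Let $\PP$ be a triangulation with an interior vertex. Let $\Psi_\eta$ be the simplicial gauge that moves this vertex by a small distance $\eta$ in a fixed direction, as in \cite[Example 2.1]{G}. Let $h$ be a scalar function taking distinct constant values on the simplices, and put
\[
\gamma=(1+\delta h)I,\qquad \tg=(1+\delta h)\Psi_\eta^*I .
\]
The difference of the data is analytic in $(\delta,\eta)$ and vanishes when $\delta\eta=0$, so it is $O(\delta\eta)$. Since $\kappa(\gamma)\asymp\delta$ and $\|\gamma-\tg\|_\infty\asymp\eta$, the factor $\kappa$ in \eqref{kappa} has the optimal order. The case $\delta=0$ shows that $\Phi$ cannot be omitted from \eqref{main}.

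Nor can $L^1$ be replaced by $L^p$ with $p>1$. Suppose it could for $n=2$. Fix $\eta$, and let $\Phi_\delta$ be the resulting gauges. As $\delta\to0$, the uniformly bi-Lipschitz maps $\Xi_\delta=\Psi_\eta\Phi_\delta$ satisfy $\Xi_\delta^*I\to I$ in $L^1$. Every limit of these maps is holomorphic and fixes $\Sigma$, so $\Xi_\delta\to\id$. Comparing determinants gives $\|h-h\circ\Psi_\eta^{-1}\circ\Xi_\delta\|_{L^p}\le C\eta$. In the limit this yields $\eta^{1/p}\le C'\eta$, which fails for small $\eta$.

The proof of Theorem \ref{T1} attaches to each simplex an affine map that nearly carries one conductivity to the other. The data do not control how far these maps displace a facet. They do control the \emph{product} of the displacement and the jump across the facet. We prove this by unique continuation modulo $t^m$ along analytic arcs of conductivities, and then join the affine maps by flows of piecewise constant vector fields.

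Some of the ingredients come from elsewhere. C\^arstea \cite{C1} used analyticity to pass from uniqueness to H\"older stability. Testing a linear bound on arcs is a real form of the valuative criterion \cite{LT}. Matching points by the values of solutions is the idea of \cite{LU,LLS}, and oscillating probes are classical in boundary determination \cite{KV}.

Section 2 derives the main results from three propositions. These are proved in Section 3 with the help of the local lemmas of Section 4. Section 5 contains concluding remarks.

\section{Global Lipschitz stability}

Fix a triangulation $\TT$. Its closed $n$-simplices are denoted by $T$. Its faces of dimensions $n-1$ and $n-2$ are called \emph{facets} and \emph{ridges}, and $Z$ is the union of the ridges.

If a facet $F$ lies in $\{x_n=0\}$, the map $S(x',x_n)=(x',0)+x_n\sigma e_n$ fixes $F$ and satisfies
\begin{equation}\label{normal}
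S^*\sigma=\diag(q_F(\sigma),1).
\end{equation}
If $R$ is affine, fixes $F$ pointwise and has positive determinant, then $(R^*\sigma)\nu=DR^{-1}\sigma\nu$. Hence $q_F(R^*\sigma)=q_F(\sigma)$, and $R^*\sigma=\sigma$ forces $R=\id$. We obtain the following \emph{rigidity}: a gauge that pulls a constant matrix back to a constant matrix on a connected open set is affine there.

For an interior facet $F=T\cap T'$, let $B_F(\gamma)$ be the affine map that fixes $F$ and whose linear part sends $\gamma_T\nu$ to $\gamma_{T'}\nu$. Put
\[
J_F(\gamma)=B_F(\gamma)^*\gamma_{T'}-\gamma_T .
\]
By \eqref{normal}, $|J_F(\gamma)|$ is comparable to the jump of $q_F(\gamma)$.

Given $\gamma_0\in V^+_\TT$, the \emph{total angle} of a ridge is the sum of the dihedral angles at it, each measured in the metric $\gamma_{0,T}^{-1}$ of its simplex. We call the following faces \emph{pinned}: boundary facets, interior ridges of total angle $>2\pi$, and boundary ridges of total angle $>\pi$. For a face $G$ and an affine map $A$, put $d_G(A)=\max_{x\in G}\operatorname{dist}(Ax,\operatorname{aff}G)$.

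\begin{proposition}\label{P1}
If $\gamma,\tg\in V^+_\TT$ and $\Lambda_\gamma=\Lambda_{\tg}$, then $\gamma=\Phi^*\tg$ for a gauge $\Phi$.
\end{proposition}

For full data and $n\ge3$ this is contained in \cite[Theorem 1.1]{G}. The next two propositions carry the quantitative information.

\begin{proposition}\label{P2}
Let $\gamma_0\in V_\TT^+$. There are affine maps $A_T$, depending analytically on $(\gamma,\tg)\in V_\TT^2$ near $(\gamma_0,\gamma_0)$ and equal to $\id$ at that point, with the following properties. With $\ep=\|\Lambda_\gamma-\Lambda_{\tg}\|$, and uniformly near $(\gamma_0,\gamma_0)$,
\begin{align}
A_T^*\tg_T&=\gamma_T+O(\ep),\label{e1}\\
A_{T'}B_F(\gamma)&=B_F(\tg)A_T+O(\ep)&&\text{if }F=T\cap T',\label{e2}\\
|J_F(\tg)|\,d_F(A_T)&=O(\ep)&&\text{if }F=T\cap T',\label{e3}\\
d_G(A_T)&=O(\ep)&&\text{if $G\subset T$ is pinned},\label{e4}\\
A_T|_F&=\id+O(\ep)&&\text{if the boundary facet $F\subset T$ meets $\Sigma$}.\label{e5}
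\end{align}
\end{proposition}

From now on we omit the index of sequences. Write $A^*\sigma$ for the conductivity equal to $A_T^*\sigma_T$ on $T$.

\begin{proposition}\label{P3}
Consider sequences $\sigma\to\gamma_0$ in $V_\TT^+$, $A_T\to\id$ and $0\le\ep\to0$ satisfying \eqref{e4} and \eqref{e5}. Suppose that for each $F=T\cap T'$ there are affine maps $B\to B_F(\gamma_0)$ that fix $F$ and satisfy
\begin{equation}\label{e6}
A_{T'}=BA_T+O(\ep)\ \text{ on }F,\qquad |B^*\sigma_{T'}-\sigma_T|\,d_F(A_T)=O(\ep).
\end{equation}
Then, along a subsequence, there are uniformly bi-Lipschitz gauges $\Phi$ with $\|\Phi^*\sigma-A^*\sigma\|_{L^1}=O(\ep)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Otherwise there is a sequence of pairs whose $k$th term violates the assertion with $C=k$. The choice $\Phi=\id$ shows that $\ep=\|\Lambda_\gamma-\Lambda_{\tg}\|\to0$. Pass to limits $\gamma_0,\tg_0$. Proposition \ref{P1} gives $\gamma_0=\Phi_0^*\tg_0$. Choose $\TT$ refining $\PP$ so that $\Phi_0$ maps each simplex affinely into a closed cell.

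The conductivities $\hat\gamma=\Phi_0^*\tg\in V_\TT^+$ tend to $\gamma_0$ and have the data of $\tg$. Apply Proposition \ref{P2} to $(\gamma,\hat\gamma)$, and then Proposition \ref{P3} with $\sigma=\hat\gamma$ and $B=B_F(\hat\gamma)$. By \eqref{e1}, $\|\gamma-(\Phi_0\Phi)^*\tg\|_{L^1}=O(\ep)$, a contradiction.

(b) Take again a sequence of counterexamples. The number of simplices is bounded, so we may assume that the combinatorial types are constant and the vertices converge. The simplicial maps between terms of either sequence of triangulations are uniformly bi-Lipschitz. Hence there are limit triangulations $\TT_0,\tilde\TT_0$, and simplicial maps $S,\tilde S$ from them onto $\TT,\tilde\TT$ that tend to $\id$ in the Lipschitz norm.

Choose an $(n-1)$-simplex $F_0\subset\Sigma$ in the relative interior of a boundary facet of each limit. Subdivide the limits so that $F_0$ is a union of facets, and redefine $S,\tilde S$ to fix the vertices in $F_0$. This is a small perturbation that keeps these vertices in their boundary facet. So each original simplex is still mapped homeomorphically onto the same image. Now $S^*\gamma$ and $\tilde S^*\tg$ are constant on the simplices of one fixed triangulation and have the data of $\gamma,\tg$ on $F_0$. Part (a), with $\Sigma$ replaced by the interior of $F_0$, gives a map $\Phi$. Then $\tilde S\Phi S^{-1}$ contradicts the choice of the sequence.
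\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Along a sequence of counterexamples, $\ep'=\ep/\kappa(\gamma)$ tends to $0$. Define $\Phi_0,\TT,\hat\gamma,A_T$ as above. By \eqref{e1} and \eqref{e2}, $J_F(\gamma)=A_T^*J_F(\hat\gamma)+O(\ep)$. So if $F=T\cap T'$ separates two cells, then $|J_F(\hat\gamma)|\ge c\kappa(\gamma)$, and \eqref{e3} gives
\begin{equation}\label{dF}
d_F(A_T)=O(\ep').
\end{equation}
By \eqref{e4}, this also holds for boundary facets.

We first show that $\Phi_0=\id$. If $\Phi_0(T)$ and $\Phi_0(T')$ lie in the same cell, then $J_F(\hat\gamma)=0$, so $T$ and $T'$ lie in the same cell. Thus the preimage of each cell lies in one cell. By counting, $\Phi_0$ permutes the cells, and by rigidity it is affine on each.

Suppose that $\Phi_0$ fixes a piece of a facet of a cell $P$. Then it maps $P$ onto $P$, so there it has determinant one and is a shear. Since $P$ is bounded, the shear is the identity. Starting at $\Sigma$, we obtain $\Phi_0=\id$ and $\hat\gamma=\tg$.

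By \eqref{e2}, the maps $A_T$ within a cell $P$ agree with a single map $A_P$ up to $O(\ep)$. Suppose that $A_P=\id+O(\ep')$ on a facet of $P$ lying in a hyperplane $\{l=0\}$. Then $A_Px=x+l(x)b+O(\ep')$ for some vector $b$. By \eqref{dF}, $b\cdot\nu=O(\ep')$ for the normals $\nu$ of all facets of $\partial P$ not contained in $\{l=0\}$. These normals span $\R^n$, because a generic line of any given direction through $P$ meets $\partial P$ at least twice and $\{l=0\}$ at most once. Hence $A_P=\id+O(\ep')$.

Starting with \eqref{e5} and passing to neighbours by \eqref{e2}, we obtain this for all cells. Then \eqref{e1} gives $\|\gamma-\tg\|_\infty=O(\ep')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\TT$ refine $\PP$. Let $\mathcal X$ be the space of families $X=(X_T)$ of affine vector fields, equal on simplices of the same cell, such that:
\begin{itemize}
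\item $X_{T'}=DB_F(\gamma_0)X_T$ on each $F=T\cap T'$;
\item $X_T$ is tangent to the pinned faces of $T$ and to its facets with $J_F(\gamma_0)\ne0$;
\item $X_T$ vanishes on the boundary facets of $T$ that meet $\Sigma$.
\end{itemize}
Put $\Psi(X)=(\id+X)^*\gamma_0\in V_\PP^+$ for small $X$. Proposition \ref{P3}, with $\sigma=\gamma_0$ and $\ep=0$, applies to every sequence $X\to0$. Hence $\Lambda_{\Psi(X)}=\Lambda_{\gamma_0}$ for all small $X$.

Let $\mathcal N\subset V_\PP$ be the kernel of the Fr\'echet derivative at $\gamma_0$, and let $H\in\mathcal N$. For the pair $(\gamma_0+tH,\gamma_0)$ we have $\ep=O(t^2)$. Differentiating \eqref{e1}--\eqref{e5} shows that $X=\partial_tA|_{t=0}$ lies in $\mathcal X$ and that $H=D\Psi(0)X$. Therefore
\begin{equation}\label{ker}
\mathcal N=D\Psi(0)\mathcal X .
\end{equation}

By the inverse function theorem, each $\gamma$ near $\gamma_0$ has the form $\Psi(X)+H$ with small $X\in\mathcal X$ and small $H\in\mathcal N^\perp$. Then
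\[
\|\Lambda_\gamma-\Lambda_{\gamma_0}\|=\|\Lambda_{\Psi(X)+H}-\Lambda_{\Psi(X)}\|\ge c\|H\|_\infty .
\]
The same argument applies near every conductivity with the data of $\gamma_0$, and compactness gives (a).

In (b), injectivity makes $\Psi$ constant, so $\mathcal N=0$ by \eqref{ker}. This gives the Lipschitz estimate for nearby pairs. For the remaining pairs it follows from injectivity and compactness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{T3}(b) and Proposition \ref{P1}, it suffices to show that a gauge $\Phi$ with $\gamma=\Phi^*\tg$ and $\gamma,\tg\in V^+_\PP$ is the identity. By rigidity across facets, $\Phi$ is the identity on a cell as soon as it is the identity on an open subset of that cell.

In (a), suppose that $\Phi=\id$ on the earlier cells. Then $\Phi$ fixes both sides of the wedge, so it preserves the wedge near its edge. By rigidity it is affine there, and hence the identity.

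In (b), order the cells by the height of their bases. Inductively, $\Phi$ fixes the base of the next cell. If a lateral side adjoins an earlier cell near the base, we argue as in (a). Otherwise both lateral sides lie in $\partial\Omega$ near the base, and $\Phi$ preserves their lines there. Near the base $\Phi$ is then an affine map that fixes the base and preserves two nonparallel lines transversal to it. So it is the identity.
\end{proof}

\section{Proofs of the three propositions}

Let $\mathcal D$ be the space of mean-zero currents in $C_c^\infty(\Sigma\setminus Z)$. For a mean-zero source $\varphi$, let $u_\varphi$ solve $-\nabla\cdot\gamma\nabla u_\varphi=\varphi$ with zero Neumann data and $\int_\Sigma u_\varphi=0$. Tildes refer to $\tg$. We have the reciprocity relation
\begin{equation}\label{rec}
\int_\Sigma f\,u_\varphi=\int_\Omega\varphi\,u^f .
\end{equation}
We use the following standard facts for $f\in\mathcal D$ and smooth sources. Potentials are H\"older continuous on $\overline\Omega$, smooth on each $T\setminus Z$, and analytic inside $T$ away from the sources. By Holmgren's theorem, unique continuation holds across facets and from Cauchy data on a piece of a facet.

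Near a relatively interior point of a facet, the inverses of the maps $S$ in \eqref{normal} for the two sides form a chart. In this chart $\gamma=\diag(q_\pm,1)$ for $\pm x_n>0$, and potentials are $C^1$. Inside a simplex we use the identity chart. These charts, their one-sided versions on $\partial\Omega$, and their affine images are called \emph{flat}. Transitions between flat charts are locally affine, and in a flat chart $\gamma\nu$ is continuous across the interface.

\begin{lemma}[Runge approximation]\label{Runge}
Let $O$ be the intersection of $\Omega$ with one or two small balls centred in $\overline\Omega$. Let $w\in H^1(\Omega)$ satisfy the homogeneous equation and Neumann condition near $\overline O$. Then $w$ is a limit in $L^2(O)$, and hence uniformly on smaller balls, of functions $u^f+\mathrm{const}$ with $f\in\mathcal D$ vanishing near $\overline O$. In particular, the $u^f$ separate the points of $\overline\Omega$, and their gradients span $\R^n$ at each point inside a simplex.
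\end{lemma}

\begin{proof}
Let $\varphi\in L^2(O)$ be orthogonal to all these functions. By \eqref{rec}, $u_\varphi$ equals a constant $c$ on $\Sigma\setminus\overline O$. By unique continuation it equals $c$ on the connected set $\Omega\setminus\overline O$. Thus $\int\varphi w=\int\gamma\nabla(u_\varphi-c)\cdot\nabla w=0$. For the last assertions take $w$ locally constant or affine near $\overline O$.
\end{proof}

\subsection{Exact data: proof of Proposition \ref{P1}}

\emph{Step 1: the map.} Consider the pairs $(x,y)\in\overline\Omega^2$ with $u^f(x)=\tu^f(y)$ for all $f\in\mathcal D$. By Lemma \ref{Runge}, they form the graph of a homeomorphism $\Phi$ between compact subsets of $\overline\Omega$, and $\Phi=\id$ on $\Sigma$. The compact set $E=Z\cup\Phi^{-1}(Z)$ has topological dimension at most $n-2$. Such a set has empty interior and cannot disconnect a connected $n$-manifold \cite[Chapter IV]{HW}. So $\Omega\setminus E$ is connected and dense.

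Let $W$ be the open set of points of $\Omega\setminus E$ near which $\Phi$ is defined, takes values in $\Omega$, is affine in flat charts, and satisfies $\Phi^*\tg=\gamma$. Take a boundary facet $F_0$ that meets $\Sigma$. Lemma \ref{Lexact}(a) gives $q_{F_0}(\gamma)=q_{F_0}(\tg)$. So the affine map $\tilde SS^{-1}$ built from \eqref{normal} pulls $\tg$ back to $\gamma$ near $F_0$. By unique continuation, it agrees with $\Phi$ on a half-ball based in $F_0\cap\Sigma$. Let $W_0$ be the component of $W$ containing this half-ball.

Let $\varphi$ be a mean-zero source compactly supported in $W_0$, and let $\Phi_*\varphi$ be its push-forward as a density. By \eqref{rec}, $u_\varphi=\tu_{\Phi_*\varphi}$ on $\Sigma$. Unique continuation then gives
\begin{equation}\label{src}
u_\varphi=\tu_{\Phi_*\varphi}\circ\Phi\quad\text{in }W_0 .
\end{equation}

\emph{Step 2: continuation.} Suppose that a path in $\Omega\setminus E$ starts in $W_0$ and first leaves it at $x$. Then $\Phi(x)$ is defined and is not in $Z$. In flat charts at $x$ and $\Phi(x)$, the map $\Phi$ is given by one affine map near the last part of the path. We change a chart to make this map the identity.

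In a small ball about $x$, each conductivity has at most one interface, and this is a hyperplane through $x$. For $\tg$ it might be the boundary. By analyticity, on one component $Q$ of the complement of these hyperplanes we have $\gamma=\tg$ and $u^f=\tu^f$ for all $f$. Thus $Q\subset W_0$.

Consider a point of a wall of $Q$ that lies on only one of the hyperplanes (if they coincide, any point of the wall). One affine change brings both conductivities into the form \eqref{normal} near it. By \eqref{src} and Lemma \ref{Lexact}(b), the wall is not the boundary for $\tg$, and $\gamma=\tg$ on its other side. By unique continuation, the adjacent component has the same properties as $Q$. After at most three such steps we obtain $x\in W_0$, a contradiction.

Hence $W_0=\Omega\setminus E$. By density and symmetry, $\Phi$ is a homeomorphism of $\overline\Omega$.

\emph{Step 3: finitely many pieces.} Fix $T$ and an affine map $A_0$ that agrees with $\Phi$ on a ball in $T\setminus E$. Let $\mathcal A$ be the countable set of products $B_{F_p}(\tg)\cdots B_{F_1}(\tg)A_0$. Fix a generic $x_0$ in the ball. For almost every $x\in T$, the segment $[x_0,x]$ misses all the sets $A^{-1}(Z)$ with $A\in\mathcal A$, and it is parallel to no $A^{-1}(F)$.

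Up to its first point in $E$, this segment is mapped to a polygonal curve. At each facet that the curve crosses, its velocity is changed by $DB_F(\tg)$. This map is conformal for the metrics $\tg^{-1}$, because $\tg$ pulls back to $\gamma_T$ on both sides. By uniform continuity of $\Phi$, the segment splits into a bounded number of parts, each mapped into the open star of a vertex. By Lemma \ref{Lcross}, the number of crossings is therefore bounded independently of $x$.

A first point in $E$ would thus lie in some $A^{-1}(Z)$, which is excluded. So $\Phi(x)=Ax$ with $A$ in a fixed finite subset of $\mathcal A$, for almost every $x\in T$, and by continuity for every $x\in T$. Cut $T$ by hyperplanes containing the sets where two of these maps agree. Then $\Phi$ is affine on each piece. \qed

\subsection{Analytic arcs: proof of Proposition \ref{P2}}

Choose a spanning tree of the graph of simplices adjacent along facets. Root it at a simplex $T_0$ with a boundary facet $F_0$ that meets $\Sigma$. Let $A_{T_0}=\tilde SS^{-1}$ as above. For a child $T'$ of $T$ put
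\[
A_{T'}=B_F(\tg)A_TB_F(\gamma)^{-1}.
\]
Each of \eqref{e1}--\eqref{e5} says that finitely many analytic functions $R$ of $p=(\gamma,\tg)$ are $O(\ep)$ near $p_0=(\gamma_0,\gamma_0)$.

\emph{Step 1: reduction to arcs.} It suffices to prove the following for every analytic arc $p(t)$ with $p(0)=p_0$ and every $m\ge1$:
\begin{equation}\label{arc}
\Lambda_{\gamma(t)}-\Lambda_{\tg(t)}=O(t^m)\quad\Longrightarrow\quad R(p(t))=O(t^m).
\end{equation}
Indeed, $\Lambda_\gamma$ extends holomorphically to complex $\gamma$ near $\gamma_0$. For an orthonormal basis $(f_j)$ of $L^2_\diamond(\Sigma)$, the function
\[
\Delta(p)=\sum_{j,k\ge1}2^{-j-k}\langle(\Lambda_\gamma-\Lambda_{\tg})f_j,f_k\rangle^2
\]
is therefore analytic, and $\Delta\le\ep^2$. If $R$ is not $O(\ep)$, then $(p_0,0)$ lies in the closure of the semianalytic set $\{(p,s):\Delta(p)<s^2R(p)^2\}$. By the curve selection lemma \cite{L}, there is an analytic arc that starts at this point and lies in the set for $t>0$. Let $\ell<\infty$ be the order of $R$ along it. All matrix entries of $\Lambda_\gamma-\Lambda_{\tg}$ are then $O(t^{\ell+1})$. Hence so is this analytic family of operators, which contradicts \eqref{arc}.

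\emph{Step 2: conventions.} Fix an arc satisfying the hypothesis of \eqref{arc}. Write $\equiv$ for equality of the Taylor coefficients in $t$ of orders less than $m$. The Taylor coefficients of a potential solve a triangular system of transmission problems for $\gamma_0$, so they are smooth on $T\setminus Z$. Since $A_T(0)=\id$, the composition $\tu\circ A_T$ has a well-defined Taylor series on $T\setminus Z$.

We say that $(u,\tu)$ \emph{matches on $T$} if $\tu\circ A_T\equiv u$ there. Unique continuation, applied to successive Taylor coefficients, gives the following principle.
\begin{quote}
(U) Suppose that $A_T^*\tg_T\equiv\gamma_T$, that the sources in $T$ correspond under $A_T$, and that the Cauchy data of $\tu\circ A_T$ and $u$ are congruent on a piece of a facet. Then $(u,\tu)$ matches on $T$.
\end{quote}

\emph{Step 3: propagation.} The map $t\mapsto\Lambda_{\gamma(t)}-\Lambda_{\tg(t)}$ is also analytic in the norm $\|\cdot\|_*$ of Lemma \ref{Lexact}(a), so it is $O(t^m)$ in that norm. That lemma gives $A_{T_0}^*\tg_{T_0}\equiv\gamma_{T_0}$.

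Suppose inductively that $A_T^*\tg_T\equiv\gamma_T$, and that Lemma \ref{Lfacet}(a) has been applied to each facet on the tree path from $T_0$ to $T$. By that lemma and (U), a pair with congruent Cauchy data on $\Sigma$ matches on $T$, provided that its sources lie in $T$ and correspond under $A_T$.

In particular, the pairs $(u^f,\tu^f)$ match on $T$. For mean-zero $\varphi\in C_c^\infty(\operatorname{int}T)$, the relation \eqref{rec} now gives $u_\varphi\equiv\tu_{(A_T)_*\varphi}$ on $\Sigma\setminus Z$. So these pairs match on $T$ as well. Lemma \ref{Lfacet} therefore applies to every facet of $T$, and the induction continues. This proves \eqref{arc} for \eqref{e1}, \eqref{e3}, \eqref{e5}, and for the boundary facets in \eqref{e4}.

For any facet $F=T\cap T'$, put $A'=B_F(\tg)A_TB_F(\gamma)^{-1}$. The same argument gives $\tu^f\circ A'\equiv u^f\equiv\tu^f\circ A_{T'}$ on $T'$. If $A'-A_{T'}$ had order less than $m$, its leading coefficient would be a nonzero vector field annihilating all $u^f|_{t=0}$. This contradicts Lemma \ref{Runge}, and \eqref{e2} follows. Finally, Lemma \ref{Lridge} gives \eqref{e4} for ridges. \qed

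\subsection{Moving the vertices: proof of Proposition \ref{P3}}

We treat one vertex $v$ at a time, taking it as the origin. Let $\psi$ be its hat function. Put $X_T=A_Tv-v$ for $T\ni v$. If $v$ lies on a boundary facet that meets $\Sigma$, then all these vectors are $O(\ep)$ by \eqref{e5} and \eqref{e6}, and we do nothing. Assume that it does not.

\emph{Step 1: a piecewise constant field.} Along a subsequence, each facet $F\ni v$ is of one of two types. It is \emph{tangent} if $\nu\cdot X_T=O(\ep)$. It is \emph{transversal} if $\nu\cdot X_T\ne0$ and $\ep/|\nu\cdot X_T|\to0$. Since $X_{T'}=BX_T+O(\ep)$, the type is the same from both sides. Boundary facets are tangent.

The following fixed linear conditions hold up to $O(\ep)$: each $X_T$ is parallel to the tangent facets and pinned ridges of $T$ through $v$, and $X_T=X_{T'}$ across tangent facets. Projecting onto their solution space, we change the $X_T$ by $O(\ep)$ and make the conditions exact.

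For a transversal facet, let $B'_F$ be the linear map that fixes $F$ and sends $X_T$ to $X_{T'}$. Then $|B'_F-B|\le C\ep/|\nu\cdot X_T|$. Together with \eqref{e6}, this gives
\begin{equation}\label{defect}
|(B'_F)^*\sigma_{T'}-\sigma_T|\le C\ep/|\nu\cdot X_T|\longrightarrow0 .
\end{equation}
In particular, $B_F'$ is asymptotically conformal for the metrics $\sigma^{-1}$.

\emph{Step 2: forward uniqueness.} Extend the simplices at $v$ to cones, whose union is a cone $\Gamma$. A \emph{trajectory} is a polygonal curve each of whose segments lies in a closed cone $T$ and has velocity $X_T$. We claim that the forward velocity is unique at each point outside the $(n-3)$-skeleton. This is clear inside cones and inside facets.

Consider a point inside a ridge $G$, and project along $G$ to a plane. If one of the projected vectors $X_T$ vanishes, then all facets around $G$ are tangent and the $X_T$ coincide. Otherwise $G$ is not pinned. Follow the oriented angle from the projected $X_T$ to a ray that turns around $G$, measuring it in the quotient metrics. This angle increases strictly inside the sectors. At a tangent facet it is continuous and belongs to $\pi\mathbb Z$. At a transversal facet it changes by $o(1)$ without leaving its component of $\R\setminus\pi\mathbb Z$.

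For an interior ridge, the total increase is a multiple of $2\pi$ and is at most $2\pi+o(1)$. For a boundary ridge it is at most $\pi+o(1)$. In either case at most one ray has angle in $2\pi\mathbb Z$. If this ray belongs to two sectors, their common facet is tangent and the two velocities agree. This proves the claim.

\emph{Step 3: the flow.} For almost every $x$ in a cone $T$, the trajectory from $x$ avoids the ridges and crosses only transversal facets. By \eqref{defect} and Lemma \ref{Lcross}, the number of crossings is uniformly bounded. After crossing $F_1,\dots,F_p$, the position at time $\tau$ is
\begin{equation}\label{flow}
\phi_\tau(x)=B'_{F_p}\cdots B'_{F_1}(x+\tau X_T).
\end{equation}
For fixed $\tau$, the cone $\Gamma$ is thus covered by finitely many closed convex polyhedra, on each of which one formula \eqref{flow} gives the endpoint of a trajectory. These trajectories meet the $(n-3)$-skeleton only for $x$ in a set of dimension at most $n-2$. By Step 2, two formulas agree whenever their polyhedra have an $(n-1)$-dimensional intersection. Since $\Gamma$ is a Lipschitz cone, $\phi_\tau$ extends to a Lipschitz map with a uniform constant. The same holds for $-X$. The group law holds almost everywhere, hence everywhere. So $\phi_\tau$ is a uniformly bi-Lipschitz flow on $\Gamma$ with speed $o(1)$.

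Put $\Phi_v(x)=\phi_{\psi(x)}(x)$. This map is piecewise affine, and
\[
|\Phi_v(x)-\Phi_v(y)|\ge c|x-y|-o(1)|\psi(x)-\psi(y)|.
\]
It is onto, because $\tau=\psi(\phi_{-\tau}(y))$ has a solution in $[0,1]$ for each $y$. It is the identity where $\psi=0$. So it preserves the star of $v$ and extends by the identity to a uniformly bi-Lipschitz gauge.

\emph{Step 4: the error.} Let $\Theta_T$ be the affine map equal to $x+\psi(x)X_T$ on $T$, with $\Theta_T=\id$ if $v\notin T$. By \eqref{defect} and \eqref{flow}, for almost every $x\in T$,
\[
|\Phi_v^*\sigma(x)-\Theta_T^*\sigma_T|\le C\sum_F\frac{\ep}{|\nu_F\cdot X|}.
\]
The sum runs over the facets crossed before time $1$, and $X$ is the velocity just before the crossing. The points of the star that cross a given $F$ before time $1$ form a set of measure at most $C|\nu_F\cdot X|$. Hence
\begin{equation}\label{move}
\|\Phi_v^*\sigma-\Theta^*\sigma\|_{L^1}=O(\ep).
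\end{equation}

\emph{Step 5: iteration.} Replace $\sigma$ by $\Theta^*\sigma$, $A_T$ by $\Theta_T^{-1}A_T$, and $B$ by $\Theta_{T'}^{-1}B\Theta_T$. This leaves $A^*\sigma$ unchanged. The new $B$ fixes the vertices of $F$ up to $O(\ep)$, and we correct it by $O(\ep)$ so that it fixes $F$. The quantities $d_G(A_T)$, $|B^*\sigma_{T'}-\sigma_T|$, and $|A_Tw-w|$ for vertices $w$ of $T$ are each bounded by a constant times their old values, plus $O(\ep)$. So all the hypotheses persist, and now $A_Tv=v+O(\ep)$.

When all vertices have been treated, $A_T=\id+O(\ep)$ for every $T$. The last $\sigma$ is then within $O(\ep)$ of the original $A^*\sigma$. By \eqref{move}, the composition of the maps $\Phi_v$ has the required property. \qed

\section{Core computations}

\subsection{Probing a facet}

Let $\BB$ be a small ball about the origin of a flat chart in which $\gamma=\diag(q_\pm,1)$ for $\pm x_n>0$. If $\{x_n=0\}$ is the boundary, only the upper half is present and we set $q_-=0$. For $a\in C_c^\infty(\R^{n-1}\setminus\{0\})$ put
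\[
U(x)=\chi(x_n)\int a(\xi)e^{ix'\cdot\xi}y(x_n,\xi)\,d\xi,\qquad U_\rho(x)=U(x/\rho).
\]
Here $\partial_n^2y=q_\pm(\xi)y$, $y(0,\xi)=1$ and $\partial_ny(0,\xi)=\sqrt{q_-(\xi)}$. The cutoff $\chi$ is $1$ for $x_n\le1$ and $0$ for $x_n\ge2$. Thus $U$ is $C^1$, decays rapidly with its derivatives on both sides, and solves the equation outside $\{1\le x_n\le2\}$.

Let $\chi_0\in C_c^\infty(\BB)$ be radial and equal to $1$ on $\frac12\BB$. Take the source $\varphi_\rho=-\chi_0\nabla\cdot\gamma\nabla U_\rho$, and correct its mean, which is $O(\rho^\infty)$, by a fixed bump in the upper half-ball. Then $\varphi_\rho$ is compactly supported in the open upper half-ball, and its $C^k$ norms are polynomially bounded in $1/\rho$. Since $u_{\varphi_\rho}-\chi_0U_\rho$ has source $O(\rho^\infty)$,
\begin{equation}\label{probe}
u_{\varphi_\rho}=U_\rho+\mathrm{const}+O(\rho^\infty)
\end{equation}
in every $C^k$ norm on each closed half of $\frac12\BB$.

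Suppose that $q_->0$, and let $L_-=\partial_n^2+q_-:\nabla'^2$. If the functions $h=h_\rho$ are smooth and polynomially bounded in $C^1$ on the lower half of $\frac12\BB$, Green's formula on this half-ball gives
\begin{equation}\label{green}
\int_{x_n<0}\overline{U_\rho}\,L_-h=\int_{x_n=0}\big(\overline{U_\rho}\,\partial_nh-h\,\partial_n\overline{U_\rho}\big)+O(\rho^\infty).
\end{equation}

\begin{lemma}\label{Lexact}
\textup{(a)} If a boundary facet $F\subset T$ meets $\Sigma$, then $|q_F(\gamma_T)-q_F(\tg_T)|\le C\|\Lambda_\gamma-\Lambda_{\tg}\|_*$. Here $\|\cdot\|_*$ is the norm of the bilinear form for the $H^{-1/2}(\partial\Omega)$ norm on currents, and $C$ depends only on $\Omega$ and the ellipticity bounds.

\textup{(b)} Suppose that, in two flat charts identified with $\BB$, both conductivities have the above form, with $q_+=\tilde q_+$ and $q_->0$. If the two potentials agree in the upper half-ball for all mean-zero sources supported there, then $\tilde q_-=q_-$.
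\end{lemma}

\begin{proof}
(a) Take $f_\rho=\chi_0\int a(\xi)e^{ix'\cdot\xi/\rho}d\xi$ with its mean corrected. Then $\|f_\rho\|^2_{H^{-1/2}}\le C\rho^n\int|a|^2|\xi|^{-1}$ for small $\rho$. As in \eqref{probe}, the potential is
\[
\rho\chi_0\int a\,q_+^{-1/2}e^{(ix'\cdot\xi-x_n\sqrt{q_+})/\rho}\,d\xi+\mathrm{const}+O(\rho^\infty).
\]
Hence $\rho^{-n}\int\overline{f_\rho}\,\Lambda_\gamma f_\rho\to(2\pi)^{n-1}\int|a|^2q_+^{-1/2}$. Subtract the same limit for $\tg$, and let $a$ concentrate at a unit vector.

(b) By \eqref{probe}, $\tu_{\varphi_\rho}$ has the Cauchy data of $U_\rho$ on the hyperplane, up to a constant and $O(\rho^\infty)$. As $\partial_nU\not\equiv0$ there, the hyperplane is not the boundary for $\tg$. Apply \eqref{green} for $\tg$, with $h=\tu_{\varphi_\rho}-\mathrm{const}$. Plancherel's theorem gives $\int|a|^2(\sqrt{q_-}-\sqrt{\tilde q_-})=0$ for every $a$.
\end{proof}

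In the next two lemmas we work along an arc as in Section 3.2, and we write $u^0=u|_{t=0}$.

\begin{lemma}\label{Lfacet}
Suppose that $A_T^*\tg_T\equiv\gamma_T$. Suppose also that for all mean-zero $\varphi\in C_c^\infty(\operatorname{int}T)$, the potentials $u_\varphi$ and $\tu_{(A_T)_*\varphi}$ match on $T$ and are congruent on $\Sigma\setminus Z$. Let $F$ be a facet of $T$, and put $d(x)=\nu\cdot(A_Tx-x)$ on $F$.

\textup{(a)} If $F=T\cap T'$ and $A'=B_F(\tg)A_TB_F(\gamma)^{-1}$, then $d\,J_F(\tg)\equiv0$ and $A'^*\tg_{T'}\equiv\gamma_{T'}$. Moreover, for any pair that matches on $T$ and has no sources near $F$, the functions $\tu\circ A'$ and $u$ have congruent Cauchy data on the $T'$ side of $F$.

\textup{(b)} If $F\subset\partial\Omega$, then $d\equiv0$. If $F$ also meets $\Sigma$, then $A_T\equiv\id$ on $F$.
\end{lemma}

\begin{proof}
Use the flat charts of $\gamma(t)$ and $\tg(t)$, centred at an arbitrary relatively interior point of $F$, with $T$ on the upper side. In these charts $A_T$ and $A'$ become a single affine map $A$ with $A|_{t=0}=\id$. Up to a nonvanishing factor, $d=(Ax)_n$ on $F$.

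(a) Put $j=q_--q_+$ and $J=\diag(j,0)$, and similarly with tildes. We must show that $d\tilde j\equiv0$ and $A^*\tilde J\equiv J$. Let $\ell\ge1$ be the smaller of the orders of $d\tilde j$ and $A^*\tilde J-J$, and suppose that $\ell<m$. Denote their coefficients of $t^\ell$ by $e(x')$ and $M$.

Let $\tu_\pm$ be smooth extensions of the two sides of $\tu$, and put $g=\tu_--\tu_+$. On $F$, the equations give $g=\partial_ng=0$ and $\partial_n^2g=-\tilde j:\nabla'^2\tu$. They also show that all higher derivatives of $g$ on $F$ are $O(|\tilde j|)$. By Taylor's formula, on $F$,
\begin{equation}\label{taylor}
g\circ A=O(\tilde jd^2),\qquad(\nabla g)\circ A=-d\,(\tilde j:\nabla'^2\tu)\big((Ax)',0\big)\,e_n+O(\tilde jd^2),
\end{equation}
where the error terms are understood as orders in $t$. For a pair that matches on $T$, the Cauchy data of $w=\tu_-\circ A-u_-$ are congruent to those of $g\circ A$. In the lower half-ball,
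\[
L_-w\equiv-(A^*\tilde J-J):\nabla^2(\tu_-\circ A).
\]
By unique continuation, $w=t^\ell h+O(t^{\ell+1})$ there, and
\[
L_-|_{t=0}\,h=-M:\nabla^2u^0,\qquad h|_F=0,\qquad \partial_nh|_F=-e:\nabla'^2u^0 .
\]

Take the sources $\varphi_\rho$ built for $\gamma_0$. The function $h$ is a finite combination of derivatives of Taylor coefficients of the two potentials, so it is polynomially bounded in $1/\rho$. From \eqref{probe} and \eqref{green} we get
\[
\int_{x_n<0}\overline{U_\rho}\,M:\nabla^2U_\rho=\int_{x_n=0}\overline{U_\rho}\,e(x'):\nabla'^2U_\rho+O(\rho^\infty).
\]
The left side is $O(\rho^{n-2})$. The right side is $-(2\pi)^{n-1}\rho^{n-3}\int|a|^2\,e(0)\xi\cdot\xi\,d\xi+O(\rho^{n-2})$. Thus $e(0)=0$, and since the centre is arbitrary, $e=0$.

The tangential part of $DA^{-T}e_n$ is $O(|\nabla'd|)$. Hence $(A^*\tilde J-J)e_n=O(t^{\ell+1})$, that is, $Me_n=0$. The last identity now gives $\int|a|^2q_-^{-1/2}M\xi\cdot\xi\,d\xi=0$ for all $a$. So $M=0$, which contradicts the definition of $\ell$. Therefore $\ell\ge m$, and \eqref{taylor} gives the assertion on Cauchy data.

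(b) On $F$ we have $\partial_n\tu=0$ and $\partial_n(\tu\circ A)\equiv\partial_nu=0$. Let $b$ be the tangential part of $DA\,e_n$. Suppose that the smaller of the orders of $d$ and $b$ is $\ell<m$. The coefficient of $t^\ell$ gives
\[
d_\ell\,\partial_n^2u^0+b_\ell\cdot\nabla'u^0=0\quad\text{on }F.
\]
Insert \eqref{probe} and evaluate at the centre. The term of order $\rho^{-2}$ gives $d_\ell=0$, and then the term of order $\rho^{-1}$ gives $b_\ell=0$. This contradiction shows that $d\equiv0$.

On $F\cap\Sigma$ we have $\tu\circ A\equiv u\equiv\tu$. A leading coefficient $Y$ of $(A-\id)|_F$ of order less than $m$ would be tangential and would satisfy $Y\cdot\nabla'u^0=0$ there. By \eqref{probe}, $Y=0$.
\end{proof}

\subsection{Ridges with excess angle}

\begin{lemma}\label{Lridge}
Let $G$ be a pinned ridge. Suppose that the pairs $(u^f,\tu^f)$ match on all $T\supset G$, and that \eqref{e2}--\eqref{e4} hold modulo $t^m$ for the facets containing $G$. Then $d_G(A_T)=O(t^m)$ for all $T\supset G$.
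\end{lemma}

\begin{proof}
Write $x=(y,z)\in\R^2\times\R^{n-2}$ with $G\subset\{y=0\}$. Suppose that the least order of the $y$-components of $A_T(0,z)$, for $T\supset G$, is $\ell<m$. Let $Y_T(z)$ be their coefficients of $t^\ell$. By \eqref{e2}, $B_F(\gamma_0)$ induces a map of the $y$-plane sending $Y_T$ to $Y_{T'}$. So we may choose the origin in the relative interior of $G$ with all $Y_T(0)\ne0$. By \eqref{e3} and \eqref{e4}, each facet around $G$ is either parallel to $Y_T(0)$, or is interior and has $J_F(\gamma_0)=0$.

\emph{Step 1: a singular solution.} Functions of $y$ alone satisfy the planar equation whose conductivity is the $2\times2$ block $\gamma_{0,yy}$. In each sector take the orientation-preserving linear conformal coordinate $\zeta$ for this equation with $\zeta(Y_T(0))=1$. By the alternative above, these coordinates agree on common rays.

Write $\zeta=|\zeta|e^{i\vartheta}$. Then $\vartheta$ runs over a circle of length $2\pi k$, or over an interval of length $\pi k$ with ends in $\pi\mathbb Z$. Since $G$ is pinned, $k\ge2$. The conductivity becomes a scalar $s(\vartheta)$ that jumps only on $\pi\mathbb Z$.

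Consider $-(s\phi')'=\alpha^2s\phi$ with periodic or Neumann conditions. The function $\cos\vartheta$ is an eigenfunction with $\alpha=1$ and at least three nodal domains. By Courant's theorem there is an eigenfunction $\phi$ with $0<\alpha<1$. Hence $w=|\zeta|^\alpha\phi(\vartheta)$ is a local $H^1$ solution for $\gamma_0$. Fix $\beta\in(\alpha,1)$ such that $\beta^2$ is not an eigenvalue.

\emph{Step 2: a bounded derivative.} Let $f\in\mathcal D$ vanish in a fixed small ball about the origin. Near the origin, each Taylor coefficient $v$ of $u^f$ or $\tu^f$ satisfies
\begin{equation}\label{conormal}
|y|^{|\mu|}\,|\partial_y^\mu\partial_z^{\mu'}v|\le C_{\mu,\mu'}\quad\text{in each simplex}.
\end{equation}
To see this, note that $z$-derivatives of solutions are again solutions. The De Giorgi--Nash estimate gives them the energy decay $\int_{\BB_\rho}|\nabla\cdot|^2\le C\rho^{n-2+2\beta_0}$ for some small $\beta_0>0$. Campanato's iteration transfers this decay through the triangular system to all Taylor coefficients, which are therefore bounded. Rescaled regularity up to the facets then gives \eqref{conormal}.

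The $y$-component of $A_Tx-x$ is $t^\ell Y_T(z)+O(t^{\ell+1})+N_T(t)y$, with $N_T(0)=0$. By \eqref{conormal}, the coefficient of $t^\ell$ in $\tu^f\circ A_T\equiv u^f$ shows that
\begin{equation}\label{bdd}
Y_T(z)\cdot\nabla_yu^0\ \text{ is bounded near the origin}.
\end{equation}

\emph{Step 3: two blow-ups.} For a small fixed $\rho_0$, put $[u]=\sup_{\rho\le\rho_0}\rho^{-\beta}\osc_{\BB_\rho}u$. We will take limits of functions $(u(\rho x)-u(0))/\osc_{\BB_\rho}u$ as $\rho\to0$. By the H\"older estimate, such a limit $v$ is a nonconstant solution on the tangent cone. If $v$ grows at most like $|x|^\beta$, then it is independent of $z$, because $\sup_{\BB_R}|\partial_zv|\le CR^{\beta-1}$.

First, $[u^0]<\infty$ for each $f$ as in Step 2. Otherwise choose $\rho$ maximizing $\rho^{-\beta}\osc_{\BB_\rho}u^0$ on $[1/i,\rho_0]$, and let $i\to\infty$. The limit $v$ grows at most like $|x|^\beta$, and \eqref{bdd} gives $Y_T(0)\cdot\nabla_yv=0$. In each sector $v$ is then a harmonic function of $\operatorname{Im}\zeta$, hence affine. Its growth forces it to be constant, a contradiction.

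Next, by Lemma \ref{Runge}, such potentials $u_i$ tend to $w$ uniformly on $\BB_{\rho_0}$, up to constants. Since $[w]=\infty$, the finite numbers $[u_i]$ tend to infinity. Choose $\rho_i$ with $\rho_i^{-\beta}\osc_{\BB_{\rho_i}}u_i\ge[u_i]/2$. Then $\rho_i\to0$, and the limit satisfies $|v(x)|\le2|x|^\beta$ for all $x$. Expand it as $v=\sum c_j|\zeta|^{\alpha_j}\phi_j(\vartheta)$. As no $\alpha_j$ equals $\beta$, the bounds at zero and at infinity force all $c_j$ to vanish. This contradiction proves the lemma.
\end{proof}

\subsection{Counting crossings}

\begin{lemma}\label{Lcross}
Consider a finite fan of $n$-dimensional simplicial cones in $\R^n$, each with a Euclidean metric whose eigenvalues lie in a fixed compact subset of $(0,\infty)$. There are $\eta>0$ and $N$, depending only on the fan and this subset, with the following property. Let a polygonal curve be straight in the open cones, avoid the ridges, and cross facets transversally. Suppose that at each crossing its velocity is changed by a linear map that fixes the facet and is conformal, up to a factor $1+\eta$, for the two metrics. Then the curve has at most $N$ crossings.
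\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ there is at most one crossing.

For $n\ge2$, a part of the curve lying in the open star of a ray projects along that ray to a curve of the same kind in dimension $n-1$, for the quotient metrics. By induction it has a bounded number of crossings. These open stars cover the part of the unit sphere in the fan. So, by the Lebesgue number lemma, a finite portion of the curve with $p$ crossings, whose radial projection has length $L$, satisfies $p\le C(1+L)$.

Now consider the angle in $[0,\pi]$ between position and velocity, measured in the metric of the current cone. Along a straight piece, it decreases by the angle swept by the position vector. At a crossing it changes by $O(\eta)$, because the linear map fixes the position vector. Thus $cL\le\pi+C\eta p$. For small $\eta$ the two inequalities bound $p$.
\end{proof}

\section{Concluding remarks}

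For piecewise constant anisotropic conductivities with flat interfaces, Theorem \ref{T1} shows that the change of variables is the only obstruction to global Lipschitz stability. Exposed corners serve only to exclude this change of variables. On any decomposition, whether it occurs near a given conductivity is decided by the finite linear system in \eqref{ker}.

The proofs rely on compactness and curve selection, so they give no explicit bound for the constants. The following questions are not addressed here:
\begin{itemize}
\item the growth of the constants with the number of cells;
\item the best H\"older exponent in \eqref{main} when $L^1$ is replaced by $L^p$, $p>1$;
\item whether the map in Theorem \ref{T1}(b) can always be chosen to fix all of $\Sigma$.
\end{itemize}

\end{document}
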